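\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb,braket,cite}
\newtheorem{result}{Result}
\newcommand{\nb}{\bar n}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\trace}{\operatorname{Tr}}

\begin{document}

\title{Complete local spectroscopy of lattice gases from two Ramsey traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an impurity qubit coupled to the density at one site of a lattice gas, and solve the inverse problem for its Ramsey signal. For ideal fermions or bosons in a stationary Gaussian state, traces taken at two different couplings determine the local density of states and the occupation of every level in it, up to a common shift of the energies. This holds for any lattice, any two non-zero couplings, any dephasing rate and any time window, and the inversion is an explicit recursion. Two traces also suffice for a particle in an unknown superposition, whereas one trace may leave even the gap of a double well undetermined. With $M$ shots, the spectrum at any fixed resolution is recovered with error $M^{-1/2+o(1)}$. The unbroadened spectrum is recovered with Wasserstein error of order $\ln\ln M/\ln M$, which is optimal for Ramsey shots of bounded duration.
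\end{abstract}

\maketitle

\section{Introduction}

Cold atoms in optical lattices realise tight-binding models whose geometry, disorder and filling can be chosen almost at will~\cite{Bloch}. To verify such a simulator, one would like to know its local density of states (LDOS), that is, the single-particle energies and their weights at a given site, together with the occupation of each level. In solids this is the task of tunnelling spectroscopy. The cold-atom counterparts proposed in Refs.~\cite{Kollath,Kantian,Gruss} likewise reach single-particle energies by transferring atoms into or out of the gas.

An impurity qubit that couples only to the density leaves the atom number unchanged. Its Ramsey signal can be calculated exactly for a given ideal gas~\cite{Goold,Knap}, and has been measured in a Fermi sea~\cite{Cetina}. Ref.~\cite{Elliott} has shown how to obtain density moments from the short-time signal, and Ref.~\cite{Thermo} how to obtain the temperature of a Fermi gas. Impurities can also measure the dynamic structure factor~\cite{DSF} and, with pulse sequences, higher correlation functions~\cite{Norris,Dong}.

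Usui, Bu\v{c}a and Mur-Petit~\cite{Usui} proposed using the plain Ramsey sequence for lattice spectroscopy. Treating the probe and the lattice as unentangled, they found sidebands at the energy differences between coherently occupied levels, with a resolution limited by the dephasing of the probe. In that approximation, empty levels are invisible and a stationary gas gives no sidebands. Moreover, even a complete list of gaps need not determine the levels~\cite{Bloom,Zintchenko}.

More recent learning protocols allow for interactions, but they need other resources or return other quantities. Ref.~\cite{Chen} identifies generic members of a given family of spin Hamiltonians, using Gibbs states at tunable temperature and full control of one spin. Ref.~\cite{Matsuura} needs no model, but works near infinite temperature and returns a measure on energy differences. Ref.~\cite{Chapman} obtains single-particle energies from Hadamard tests that control the evolution of the whole system.

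Here, we prove that the sequence of Ref.~\cite{Usui}, run at two couplings, determines the entire LDOS and the occupation function of an ideal gas. The lattice and the occupations are unknown, and no assumption of weak coupling or genericity is made. We also show that two is the smallest number of traces that works in general, and we find the optimal dependence of the worst-case error on the number of shots. To our knowledge, this is the first uniqueness theorem for this inverse problem.

Section~\ref{sec:model} introduces the model and the protocol, and Sec.~\ref{sec:exact} gives the exact signal. In Sec.~\ref{sec:inv} we invert it, first for noiseless data and then in the presence of shot noise. Section~\ref{sec:disc} discusses applications and limitations. The longer derivations are collected in four appendices.

\section{Model and measurement protocol}\label{sec:model}

\subsection{Lattice and probe}

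We set $\hbar=1$ and take $H=\sum_{l,m}h_{lm}c_l^\dagger c_m$, where $h$ is any bounded Hermitian matrix on a finite or countable set of sites. As in Ref.~\cite{Usui}, the probe has Hamiltonian $\omega\sigma_z/2$ and couples to site $x$ through
\begin{equation}
H_{\rm int}=\kappa\ket{\uparrow}\bra{\uparrow}\otimes c_x^\dagger c_x .
\end{equation}
Markovian dephasing damps its coherence at a rate $\Gamma\ge0$ (equal to $4\gamma$ in the notation of Ref.~\cite{Usui}). We write $P=\ket{x}\bra{x}$, $h'=h+\kappa P$ and $H'=H+\kappa c_x^\dagger c_x$.

Let $\Pi(\dd E)$ be the spectral projections of $h$. The LDOS and its Fourier transform are
\begin{equation}
\mu(\dd E)=\bra{x}\Pi(\dd E)\ket{x},\qquad g(t)=\int e^{-iEt}\mu(\dd E).
\end{equation}
On a finite lattice, $\mu=\sum_\alpha|\braket{x|\alpha}|^2\delta_{E_\alpha}$. Degenerate levels are allowed.

We treat two kinds of initial state.

\emph{Stationary states.} These are specified by a bounded one-body density matrix $\nu$ that commutes with $h$, and by a label $\eta$. For $\eta=-1$ (fermions) and $\eta=+1$ (bosons), the state is the number-conserving Gaussian state with $\langle c_m^\dagger c_l\rangle=\nu_{lm}$. Examples are grand-canonical states at any temperature, generalised Gibbs states, and Slater determinants of eigenmodes. For $\eta=0$, there is one particle with density matrix $\nu$.

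The occupation function $n(E)$ is defined by $\bra{x}\nu\,\Pi(\dd E)\ket{x}=n(E)\mu(\dd E)$. We encode $\mu$ and $n$ in the particle and hole propagators
\begin{equation}\label{eq:ab}
a(t)=\int e^{-iEt}[1+\eta n(E)]\,\mu(\dd E),\qquad
b(t)=\int e^{iEt}n(E)\,\mu(\dd E),
\end{equation}
so that $g(t)=a(t)-\eta b(-t)$. These functions are entire, and a subscript $k$ will denote the coefficient of $t^k$. Thus $b_0=\nb$ is the density at $x$, and
\begin{equation}\label{eq:ccr}
a_0-\eta b_0=1 .
\end{equation}
We assume $\nb>0$, and $\nb<1$ for fermions. Otherwise the site is always empty or always full, and the signal does not depend on $h$.

\emph{Superpositions.} Here one particle is in an arbitrary pure state $\psi$, as in the examples of Ref.~\cite{Usui}. We put $f(t)=\bra{x}e^{-iht}\ket{\psi}$ and assume that $f$ does not vanish identically.

Adding a constant to $h$ has no observable effect. We remove this freedom by choosing the zero of energy so that $a_1=0$ for stationary states, and $g_1=0$ for superpositions.

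\subsection{Two-coupling protocol}

Choose two known, distinct, non-zero couplings $\kappa_1$ and $\kappa_2$. One shot consists of the following steps.
\begin{enumerate}
\item With the gas in its initial state $\rho$, prepare the probe in $(\ket{\downarrow}+\ket{\uparrow})/\sqrt2$.
\item Let the two interact for a time $t$ at coupling $\kappa_1$ or $\kappa_2$.
\item Measure $\sigma_x$ or $\sigma_y$, by a second pulse and a population readout.
\end{enumerate}
The $\uparrow\downarrow$ block of the joint density matrix evolves into $\frac12e^{-(\Gamma+i\omega)t}e^{-iH't}\rho\,e^{iHt}$. The two readouts therefore measure the real and imaginary parts of
\begin{equation}\label{eq:z}
z_\kappa(t)=e^{-(\Gamma+i\omega)t}S_\kappa(t),\qquad
S_\kappa(t)=\trace\big[\rho\,e^{iHt}e^{-iH't}\big].
\end{equation}
By a \emph{trace} we mean the function $z_\kappa$ on some window $0\le t\le\tau$.

Since $z_\kappa'(0)=-\Gamma-i(\omega+\kappa\nb)$, where $\nb$ is the initial density at $x$, the two initial slopes give $\Gamma$, $\omega$ and $\nb$. Two traces thus provide $S_{\kappa_1}$ and $S_{\kappa_2}$ without further calibration.

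\section{Exact time evolution}\label{sec:exact}

For a stationary state, let $\Phi_\kappa=\ln S_\kappa$ if $\eta=\pm1$ and $\Phi_\kappa=S_\kappa-1$ if $\eta=0$. Let $K_t$ be the integral operator on $L^2[0,t]$ with kernel $a(s-s')$ for $s>s'$ and $\eta b(s'-s)$ for $s<s'$. We show in \ref{app:exact} that, whenever $|\kappa|t(1+\nb)<1$,
\begin{align}
D_\kappa(t)&:=-\frac{\Phi_\kappa''(t)}{\kappa^2}=\sum_{m\ge0}(-i\kappa)^mF_m(t),\label{eq:D}\\
F_m(t)&=\frac1\eta\sum_{j=0}^mK_t^{j+1}(t,0)\,K_t^{m-j+1}(0,t).\label{eq:F}
\end{align}
Each kernel $K_t^k(0,t)$ contains an explicit factor $\eta$, which is cancelled before $\eta$ is given its value. The first two terms are
\begin{equation}\label{eq:F01}
F_0=ab,\qquad F_1=b\,(a*a)+\eta\,a\,(b*b),
\end{equation}
where $(u*v)(t)=\int_0^tu(t-s)v(s)\dd s$. The condition on $t$ places no restriction on $\kappa$, because we shall only need a neighbourhood of $t=0$.

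Equation~\eqref{eq:D} is a form of the linked-cluster expansion of the x-ray edge problem~\cite{ND}. The appearance of the corner values of $K_t^k$ is familiar from Krein's theory of truncated convolution operators~\cite{Krein}. The new step is the inversion, which uses the following property. Rescaling all integration times by $t$ gives:
\begin{quote}
(A) $F_m(t)/t^m$ is a sum of $m+1$ integrals over the cube $[0,1]^m$. At each point of the cube, the integrand is a non-negative integer power of $\eta$ (with $\eta^0=1$) times a product of $m+2$ factors $a(vt)$ or $b(vt)$, each with its own $v\in[0,1]$.
\end{quote}
In particular, the coefficient of $t^{k+m}$ in $F_m$ involves $a_j$ and $b_j$ only for $j\le k$.

For a superposition, differentiating Eq.~\eqref{eq:z} gives $S_\kappa'=-i\kappa\bar ff_\kappa$, with $f_\kappa(t)=\bra{x}e^{-ih't}\ket{\psi}$. Duhamel's formula reads $f_\kappa=f-i\kappa\,g*f_\kappa$. We again obtain a series of the form~\eqref{eq:D}, now with the definitions
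\begin{equation}\label{eq:pure}
D_\kappa:=iS_\kappa'/\kappa,\qquad F_m=\bar f\,(g^{*m}*f),\qquad F_0=|f|^2 .
\end{equation}

The approximation of Ref.~\cite{Usui} keeps only the term of $\ln S_\kappa$ linear in $\kappa$, namely $-i\kappa\int_0^t\langle c_x^\dagger c_x\rangle\dd s$. For a stationary state, all spectral information lies beyond this order. The next term, $F_0=ab$, is the density correlation function, which contains only energy differences. We shall see that $F_1$ supplies what is missing.

\section{Reconstruction of the spectrum}\label{sec:inv}

\subsection{Noiseless traces}

We begin with the reason for taking a second trace. A bar denotes complex conjugation in the site-occupation basis.

\begin{result}\label{res:twin}
For every finite lattice $h$, state $\rho$ and coupling $\kappa$, the lattice $\tilde h=-\bar h-\kappa P$ in the state $\bar\rho$ gives exactly the same trace $z_\kappa$.
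\end{result}

To see this, transpose the operator under the trace in Eq.~\eqref{eq:z}. This gives $S_\kappa=\trace[\bar\rho\,e^{-i\bar H't}e^{i\bar Ht}]$, which is the signal of $\tilde H=-\bar H'$, because $\tilde H'=-\bar H$.

If $\rho$ is a superposition, so is $\bar\rho$. If $\rho$ is stationary with $\nu$ proportional to the identity, then $\bar\rho=\rho$ is stationary for $\tilde h$ too. The ambiguity thus occurs in both of our classes. For instance, a symmetric double well with gap $2J$ has a twin with gap $(4J^2+\kappa^2)^{1/2}$.

A second trace removes this and every other ambiguity.

\begin{result}\label{res:main}
Consider a stationary state with known $\eta$, on any lattice. For any distinct non-zero $\kappa_1,\kappa_2$, any $\Gamma$ and $\omega$, and any $\tau>0$, the two traces on $[0,\tau]$ determine the LDOS $\mu$ and the occupied LDOS $n\mu$, up to a common translation in energy.
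\end{result}

The proof is constructive. From the data we form
\begin{align}
X&=\frac{\kappa_2D_{\kappa_1}-\kappa_1D_{\kappa_2}}{\kappa_2-\kappa_1}=F_0+\sum_{m\ge2}x_mF_m,\label{eq:X}\\
Y&=i\,\frac{D_{\kappa_1}-D_{\kappa_2}}{\kappa_1-\kappa_2}=F_1+\sum_{m\ge2}y_mF_m.\label{eq:Y}
\end{align}
The known constants $x_m,y_m$ follow from Eq.~\eqref{eq:D}. With $\kappa_*=\max_j|\kappa_j|$, they obey $|x_m|\le m\kappa_*^m$ and $|y_m|\le m\kappa_*^{m-1}$, and $x_2=\kappa_1\kappa_2$.

The initial slopes give $b_0=\nb$, and Eq.~\eqref{eq:ccr} gives $a_0$. Suppose that $a_j$ and $b_j$ are known for all $j<k$, where $k\ge1$. Let $X^{<k}$ and $Y^{<k}$ be the right-hand sides of Eqs.~\eqref{eq:X} and~\eqref{eq:Y}, evaluated with $a$ and $b$ truncated below order $k$. The residuals
\begin{equation}
u_k=(X-X^{<k})_k,\qquad w_k=(Y-Y^{<k})_{k+1}
\end{equation}
are then known, and by (A) each requires only finitely many $F_m$. Also by (A), the terms with $m\ge2$ cancel from both residuals. Using Eq.~\eqref{eq:F01} and $1*t^k=t^{k+1}/(k+1)$, we find
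\begin{align}
u_k&=b_0a_k+a_0b_k,\label{eq:u}\\
w_k&=\Big(\frac{2a_0b_0}{k+1}+\eta b_0^2\Big)a_k+\Big(a_0^2+\frac{2\eta a_0b_0}{k+1}\Big)b_k .\label{eq:w}
\end{align}
The determinant of this linear system is
\begin{equation}\label{eq:det}
a_0b_0\,(a_0-\eta b_0)\,\frac{k-1}{k+1}=\nb(1+\eta\nb)\,\frac{k-1}{k+1}.
\end{equation}
It vanishes only at $k=1$, which corresponds to the choice of the zero of energy. There we have $a_1=0$, and hence $b_1=u_1/a_0$. For $k\ge2$ the solution is
\begin{equation}\label{eq:rec}
a_k=a_0v_k-\eta u_k,\qquad b_k=u_k-b_0v_k,\qquad
v_k=\frac{k+1}{k-1}\,\frac{(a_0+\eta b_0)u_k-w_k}{a_0b_0}.
\end{equation}
By induction, all Taylor coefficients of the entire functions $a$ and $b$ are determined. Fourier inversion of $b$ and $g$ yields $n\mu$ and $\mu$, which proves Result~\ref{res:main}.

The factor $a_0-\eta b_0$ in Eq.~\eqref{eq:det} is fixed by the canonical (anti)commutation relation, and this is why there are no exceptional lattices. Consider, for example, two six-site chains whose end-site LDOS have equal weights at the energies $\{0,1,4,10,12,17\}$ and $\{0,1,8,11,13,17\}$. These sets have the same differences~\cite{Bloom}, so at uniform filling the chains have identical density correlation functions. Two Ramsey traces distinguish them.

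The mechanism is easiest to see for $\eta=0$. Differentiating $S_\kappa=\trace[\nu e^{iht}e^{-ih't}]$ twice gives $D_\kappa=b(t)\bra{x}e^{-ih't}\ket{x}$. The unknown state thus cancels from the ratio of the two signals:
\begin{equation}
\ln\frac{D_{\kappa_1}}{D_{\kappa_2}}=-i(\kappa_1-\kappa_2)\Big[t+\frac{t^3}{6}\sum_{l\ne x}|h_{xl}|^2+O(t^4)\Big].
\end{equation}
Each further order reveals one more moment of $\mu$. Even a single particle in a single eigenstate, for which the approximation of Ref.~\cite{Usui} gives only the density, reveals the whole local spectrum.

For a superposition the state contains unknown phases as well, but two traces are still enough.

\begin{result}\label{res:pure}
Consider one particle in an unknown pure state $\psi$ with $f\not\equiv0$, on any lattice. Under the conditions on $\kappa_1,\kappa_2,\Gamma,\omega,\tau$ of Result~\ref{res:main}, the two traces determine $\mu$ and the complex amplitudes $\bra{x}\Pi(\dd E)\ket{\psi}$, up to a common translation in energy and a global phase of $\psi$.
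\end{result}

The proof is given in \ref{app:pure}. The result extends to a known number $N$ of ideal bosons condensed in $\psi$, whose $S_\kappa$ is the $N$th power of the one-particle signal.

\subsection{Effect of shot noise and dephasing}

We now allow a finite number $M$ of shots, each on a fresh sample, and take $\Gamma$ and $\omega$ as known. Let $\mathcal C$ be the class of all stationary systems with a given $\eta$ for which the spectrum of $h$ lies in an interval of length $\Lambda$, and $n_-\le\nb\le n_+$. Here $n_->0$, and $n_+<1$ for fermions. With our zero of energy, all spectra lie in $[-\Lambda,\Lambda]$.

We compare two measures by
\begin{equation}
d_W(\mu,\tilde\mu)=\sup_\varphi\Big|\int\varphi\,\dd\mu-\int\varphi\,\dd\tilde\mu\Big|,
\end{equation}
where $\varphi$ runs over the 1-Lipschitz functions on $[-\Lambda,\Lambda]$ with $|\varphi|\le\Lambda$. For probability measures this is the Wasserstein distance, the least mean displacement in energy that turns one spectrum into the other.

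\begin{result}\label{res:upper}
Fix $\kappa_1,\kappa_2,\Gamma,\tau$, a time $T>0$ and an exponent $\theta<1/2$. For all large $M$, there is a non-adaptive schedule of $M$ shots of duration at most $\tau$, and an estimator, with the following property. For every system in $\mathcal C$, with probability at least $1-1/M$,
\begin{align}
\sup_{|t|\le T}\big(|\hat a-a|+|\hat b-b|\big)&\le C\,M^{-\theta},\label{eq:holder}\\
d_W(\hat\mu,\mu)+d_W(\hat n\hat\mu,n\mu)&\le C\,\frac{\ln\ln M}{\ln M}.\label{eq:wass}
\end{align}
Hats denote estimates. The constant $C$ depends on the fixed parameters and on $\Lambda,n_\pm$, but not on the size or geometry of the lattice.
\end{result}

We prove this in \ref{app:stab}. Knowing $a$ and $b$ on $[-T,T]$ amounts to knowing the spectra broadened by a kernel of width $1/T$. Since $T$ may exceed both $\tau$ and $1/\Gamma$, dephasing imposes no hard limit on the resolution. However, the price of a finer resolution rises steeply, and the next result shows that this is not a defect of our estimator.

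\begin{result}\label{res:lower}
Let $\eta=\pm1$. Consider any strategy that uses $M$ Ramsey shots, with couplings $|\kappa|\le\kappa_*$, durations and readouts chosen adaptively. For large $M$, there is a system in $\mathcal C$ for which, with probability at least $1/4$,
\begin{equation}
d_W(\hat\mu,\mu)\ge
\begin{cases}
c\,\ln\ln M/\ln M&\text{if all durations are at most }\tau,\\
c\,\min(\Gamma,\Lambda)/\ln M&\text{for arbitrary durations, if }\Gamma>0.
\end{cases}
\end{equation}
The constant $c>0$ does not depend on $M$ or on the strategy.
\end{result}

The proof is in \ref{app:lower}. For shots of bounded duration, two fixed couplings therefore achieve the optimal rate, and neither more couplings nor adaptivity can improve it. With a dephasing probe, arbitrarily long shots can gain at most a factor of order $\ln\ln M$.

\section{Discussion}\label{sec:disc}

We have shown that a probe which never exchanges a particle with an ideal gas still measures its full local single-particle spectrum, both occupied and empty. Two Ramsey traces are sufficient and, in general, necessary.

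Several other quantities follow. For a thermal gas with at least two levels visible at $x$, the relation $\ln[(1+\eta n)/n]=\beta(E-E_{\rm chem})$ gives the temperature without a model of the lattice. For $0<\beta<\infty$ it also places all levels relative to the chemical potential $E_{\rm chem}$. For a nearest-neighbour chain probed at its end, $\mu$ determines all site energies up to a common shift, and the moduli of all hoppings. This is the Jacobi-matrix reconstruction used in Ref.~\cite{Burgarth}, with no need to inject an excitation.

Result~\ref{res:main} also applies to thermal states of two models that map onto ideal fermions. For hard-core bosons on an open nearest-neighbour chain, it returns the spectrum of the Jordan--Wigner fermions. For a mean-field singlet superfluid with the probe coupled to one spin component, a particle--hole transformation of the other component restores number conservation. The traces then give the Bogoliubov tunnelling spectrum.

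There are two classical analogues. Borg's theorem recovers a potential from its spectra for two boundary conditions~\cite{Borg}, and triple correlations remove the ambiguities of phase retrieval~\cite{Yellott}. Neither implies our results, since we observe no single-particle spectrum directly and each trace depends on only one time variable.

Our proofs assume a single-site coupling and the states of Sec.~\ref{sec:model}. They do not cover general interacting gases or general mixed states at fixed particle number. Result~\ref{res:upper} is asymptotic, its constants can be large, and we make no claim about the computational cost of its estimator. Finally, Result~\ref{res:lower} concerns independent Ramsey shots. It does not constrain schemes that correlate successive measurements on one sample~\cite{Pfender}, which are a natural next step for reducing the cost of high resolution.

\appendix

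\section{Exact evolution of the probe coherence}\label{app:exact}

Let $U=e^{iht}e^{-ih't}$. For $\eta=\pm1$ we use the standard determinant formula~\cite{Klich,Knap}
\begin{equation}\label{eq:levitov}
S_\kappa=\det[1-\eta\nu(U-1)]^{-\eta}.
\end{equation}
On an infinite lattice $U-1$ is trace class, and this Fredholm determinant defines the signal. For $\eta=0$ we have $S_\kappa=1+\trace[\nu(U-1)]$.

Put $\lambda=-i\kappa$ and $\ket{x_s}=e^{ihs}\ket{x}$, so that $\partial_tU=\lambda\ket{x_t}\bra{x_t}U$. Define the Hilbert--Schmidt map $V\phi=\int_0^t\phi(s)\ket{x_s}\dd s$ on $L^2[0,t]$. Let $G$ be the Volterra operator with kernel $\braket{x_s|x_{s'}}=g(s-s')$ for $s>s'$. Summing the Dyson series gives
\begin{equation}
U-1=\lambda V(1-\lambda G)^{-1}V^\dagger .
\end{equation}
The positive operator $B=V^\dagger\nu V$ has kernel $b(s'-s)$ and trace $\nb t$, and $G+\eta B=K_t$.

Moving $V^\dagger$ around the determinant or trace replaces $\nu(U-1)$ by $W=\lambda B(1-\lambda G)^{-1}$. Since $\|G\|\le t$, the trace norm of $W$ is below one when $|\kappa|t(1+\nb)<1$. For all three values of $\eta$ we then have
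\begin{align}
\Phi_\kappa&=\sum_{k\ge1}\frac{\eta^{k-1}}{k}\trace W^k
=\int_0^1\trace\big[\lambda B(1-\lambda G-y\eta\lambda B)^{-1}\big]\dd y\nonumber\\
&=\sum_{m\ge1}\lambda^m\int_0^1\trace\big[B(G+y\eta B)^{m-1}\big]\dd y
=\lambda\nb t+\sum_{m\ge2}\frac{\lambda^m}{m\eta}\trace K_t^m .\label{eq:cum}
\end{align}
The last step uses $\trace G^m=0$ for $m\ge2$. For $\eta=0$, the division is that of a polynomial in $\eta$ at fixed $G$ and $B$.

Now $\trace K_t^m$ is an integral over a closed loop of times $s_1,\dots,s_m\in[0,t]$. By cyclic symmetry we may take $s_1$ to be the largest, which gives a factor $m$. Let $s_{j+1}$ be the smallest, and put $u=s_1-s_{j+1}$. The kernel depends only on time differences, so integrating over the position of the interval $[s_{j+1},s_1]$ gives a factor $t-u$. Hence
\begin{equation}
\frac1m\trace K_t^m=\int_0^t(t-u)\sum_{j=1}^{m-1}K_u^j(u,0)\,K_u^{m-j}(0,u)\,\dd u .
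\end{equation}
The first factor in $K_u^{m-j}(0,u)$ is always $\eta b$. For real times $|a|,|b|\le1+\nb$, so $|F_m|\le(m+1)(1+\nb)^{m+2}t^m$. We may therefore differentiate Eq.~\eqref{eq:cum} twice term by term, which gives Eqs.~\eqref{eq:D} and~\eqref{eq:F}.

\section{Case of a coherent superposition}\label{app:pure}

Form $X$ and $Y$ as in Eqs.~\eqref{eq:X} and~\eqref{eq:Y}, using the definitions~\eqref{eq:pure}. Let $f=f_pt^p+\dots$ with $f_p\ne0$. Then $F_m=O(t^{2p+m})$, so the leading term $|f_p|^2t^{2p}$ of $X$ determines $p$ and $|f_p|$. We use the global phase to make $f_p>0$. Recall that $g_0=1$ and $g_1=0$.

Take two systems with the same traces, and let $\delta$ denote the difference between them. Assume that $\delta g_j=\delta f_{p+j}=0$ for all $j<k$, which is true for $k=1$. Write
\begin{equation}
\delta f_{p+k}=f_p\,y,\qquad \delta g_k=\frac{(p+k+1)!}{k!\,p!}\,\zeta .
\end{equation}
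Then $\delta F_m=O(t^{2p+k+m})$. Using $t^j*t^l=j!\,l!\,t^{j+l+1}/(j+l+1)!$, the coefficients of $f_p^2t^{2p+k+m}$ in $\delta F_m$ for $m=0,1,2$ are
\begin{align}
e_0&=y+\bar y,\\
e_1&=\frac{\bar y}{p+1}+\frac{y}{p+k+1}+\zeta,\\
e_2&=\frac{\bar y}{(p+1)(p+2)}+\frac{y}{(p+k+1)(p+k+2)}+\frac{2\zeta}{p+k+2}.
\end{align}
The lowest orders of $\delta X=0$ and $\delta Y=0$ give $e_0=e_1=0$. Thus $y$ is purely imaginary, and
\begin{equation}
\zeta=\frac{k\,y}{(p+1)(p+k+1)} .
\end{equation}
For $k=1$ we have $\zeta=0$, and so $y=0$.

For $k\ge2$ we need one more equation. The Taylor coefficients of $F_0=|f|^2$ are real, and $F_1$ does not appear in $X$. The imaginary part of $\delta X=0$ at order $t^{2p+k+2}$ is therefore $\kappa_1\kappa_2f_p^2\operatorname{Im}e_2=0$. Substituting $\bar y=-y$ and the value of $\zeta$ gives
\begin{equation}
e_2=-\frac{k(k-1)\,y}{(p+1)(p+2)(p+k+1)(p+k+2)} .
\end{equation}
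As $y$ is imaginary, it follows that $y=\zeta=0$.

By induction, the two systems have the same entire functions $g$ and $f$. These are the Fourier transforms of the two measures in Result~\ref{res:pure}.

\section{Stability of the inversion}\label{app:stab}

We use the submultiplicative norm $\|\phi\|_r=\sum_k|\phi_k|r^k$, which does not increase under $\phi(t)\mapsto\phi(vt)$ for $0\le v\le1$. For two systems in $\mathcal C$, put $d_r=\|\delta a\|_r+\|\delta b\|_r$. All constants are uniform over $\mathcal C$. Steps 2 and 4 use standard ideas from analytic extrapolation~\cite{Demanet} and moment estimation~\cite{Kong}.

\emph{Step 1: Lipschitz bound on a small disc.} Equation~\eqref{eq:ab} gives
\begin{equation}\label{eq:apriori}
|a_k|,\,|b_k|\le(1+n_+)\Lambda^k/k! .
\end{equation}
For $r\le1/\Lambda$, therefore, $\|a\|_r,\|b\|_r\le A:=e(1+n_+)$, and $a,b$ differ from $a_0,b_0$ by at most $Cr$ in norm. Property (A) implies
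\begin{equation}\label{eq:Fbound}
\|F_m/t^m\|_r\le(m+1)A^{m+2},\qquad
\|\delta F_m/t^m\|_r\le(m+1)(m+2)A^{m+1}d_r .
\end{equation}
If also $\kappa_*Ar\le1/2$, the terms with $m\ge2$ contribute at most $Crd_r$ to the norms of $\delta X$ and $\delta Y/t$.

Next, telescope $\delta F_0$ and $\delta F_1/t$ into terms with one factor $\delta a$ or $\delta b$. Replace every other factor by the constant $a_0$ or $b_0$ of the first system. The error is at most $C(r+|\delta\nb|)d_r$, and hence at most $Crd_r+C|\delta\nb|$, because $d_r\le4A$.

For $k\ge1$, the remaining linear map acts on $(\delta a_k,\delta b_k)$ by the matrix in Eqs.~\eqref{eq:u} and~\eqref{eq:w}. By Eq.~\eqref{eq:det}, its inverse is bounded uniformly in $k\ge2$. For $k=1$ we use $\delta a_1=0$ and the first row, and for $k=0$ we use $|\delta a_0|,|\delta b_0|\le|\delta\nb|$. Summing over $k$ with weights $r^k$,
\begin{equation}\label{eq:lip}
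d_r\le C\big(\|\delta X\|_r+\|\delta Y/t\|_r+|\delta\nb|\big)+Crd_r ,
\end{equation}
with $C$ independent of $r$. For $r$ below some $r_0>0$, the last term can be absorbed into the left-hand side.

By Eqs.~\eqref{eq:D} and~\eqref{eq:Fbound}, we can fix $R\le\min(r_0,\tau)$ such that both $S_{\kappa_j}$ continue analytically from $[0,R]$ to the disc $|t|\le R$, and satisfy $|S_{\kappa_j}-1|\le1/2$ there. Let $r\le R/4$. On $|t|\le2r$ we have $|\delta\Phi_{\kappa_j}|\le2|\delta S_{\kappa_j}|$. Cauchy's estimates then bound the bracket in Eq.~\eqref{eq:lip}, where we note that $Y(0)=0$ and $\Phi'_\kappa(0)=-i\kappa\nb$. We obtain
\begin{equation}\label{eq:lip2}
d_r\le C_r\max_{j}\max_{|t|\le2r}|\delta S_{\kappa_j}(t)| .
\end{equation}

\emph{Step 2: sampling.} Put $q=2r/R\le1/2$ and $Q=\lceil\ln M/(2\ln(1/q))\rceil$. Divide the shots equally among the two couplings, the two readouts and the times $t_l=lr/Q$, for $l=0,\dots,Q$. By Hoeffding's inequality and a union bound, with probability at least $1-1/M$ all sampled values of $S_{\kappa_j}(t_l)$ are accurate to $\epsilon=CM^{-1/2}\ln M$.

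The estimator returns any system in $\mathcal C$ that fits all these values within $\epsilon$. On the above event the true system is one such choice. The difference between the estimate and the truth then obeys $|\delta S(t_l)|\le2\epsilon$.

Since $|\delta S|\le1$ on $|t|\le R$, its Taylor polynomial of degree $Q$ approximates it within $q^Q$ on $|t|\le2r$. On that disc, the moduli of the Lagrange polynomials for the nodes $t_l$ sum to at most
\begin{equation}
\sum_{l=0}^Q\frac{(3Q)^Q}{l!\,(Q-l)!}=\frac{(6Q)^Q}{Q!}\le17^Q .
\end{equation}
Hence $|\delta S|\le17^Q(2\epsilon+2q^Q)$ for $|t|\le2r$. Now $q^Q\le M^{-1/2}$ and $17^Q\le17M^{\ln17/(2\ln(1/q))}$. Given $\theta'\in(\max(\theta,0),1/2)$, a sufficiently small fixed $r$ in Eq.~\eqref{eq:lip2} therefore yields $d_r\le CM^{-\theta'}$.

\emph{Step 3: long times.} We have both $|\delta a_k|\le d_rr^{-k}$ and the bound~\eqref{eq:apriori}. Taking a weighted geometric mean, for any $0<s<1$,
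\begin{equation}
\sum_k|\delta a_k|T^k\le d_r^{\,s}\sum_k\big(Tr^{-s}\big)^k\Big[\frac{2(1+n_+)\Lambda^k}{k!}\Big]^{1-s}\le Cd_r^{\,s}.
\end{equation}
The same holds for $b$. Choosing $s$ with $s\theta'\ge\theta$ proves Eq.~\eqref{eq:holder}.

\emph{Step 4: Wasserstein distance.} By Eq.~\eqref{eq:ab}, the $k$th moments of $\delta\mu$ and $\delta(n\mu)$ are at most $k!\,r^{-k}d_r$ in modulus. Jackson's theorem states that a 1-Lipschitz function on $[-\Lambda,\Lambda]$ is within $C\Lambda/\ell$ of a polynomial of degree $\ell$. Expand this polynomial in Chebyshev polynomials of $E/\Lambda$. The expansion coefficients are at most $C\Lambda$, and the monomial coefficients of the $j$th Chebyshev polynomial sum in modulus to at most $3^j$. Both distances in Eq.~\eqref{eq:wass} are thus at most
\begin{equation}
C/\ell+C\,\ell!\,(3/\Lambda r)^\ell\,d_r .
\end{equation}
Take $\ell=\lfloor c\ln M/\ln\ln M\rfloor$ with $c<\theta'$. The second term then decays as a power of $M$, and Eq.~\eqref{eq:wass} follows.

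\section{Number of shots and spectral resolution}\label{app:lower}

Let $h$ be a semi-infinite chain with hopping $J=\Lambda/4$ and zero site energies, probed at its end. Let $\tilde h$ be the same chain with the bond after site $\ell$ cut. In both cases take the uniform filling $\nu=\nb\,1$, with $\nb\in[n_-,n_+]$. Both systems belong to $\mathcal C$.

\emph{The spectra are far apart.} The LDOS of $h$ is a semicircle with density at most $1/(\pi J)$, while that of $\tilde h$ has $\ell$ atoms. At least half of the semicircle's weight lies farther than $\pi J/(4\ell)$ from all these atoms. Using the distance to the nearest atom as a test function,
\begin{equation}\label{eq:sep}
d_W(\mu,\tilde\mu)\ge\pi J/(8\ell).
\end{equation}

\emph{The signals are close.} We have $h^j\ket{x}=\tilde h^j\ket{x}$ for $j<\ell$, and so $\|x_s-\tilde x_s\|\le2(2Js)^\ell/\ell!$. Duhamel's formula for $\partial_tU=-i\kappa\ket{x_t}\bra{x_t}U$ gives, in trace norm,
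\begin{equation}
\|U-\tilde U\|_1\le4\kappa_*t\,(2Jt)^\ell/\ell! .
\end{equation}
Interpolate by the contractions $U_y=(1-y)U+y\tilde U$, and put $Z_y=1-\eta\nb(U_y-1)$. For fermions $\|Z_y\|\le1$, so the adjugate of $Z_y$ has norm at most one. For bosons $(Z_y+Z_y^\dagger)/2\ge1$, so $\|Z_y^{-1}\|\le1$ and $|\det Z_y|\ge1$. In both cases $|\partial_y(\det Z_y)^{-\eta}|\le\nb\|U-\tilde U\|_1$. Equation~\eqref{eq:levitov} then gives
\begin{equation}\label{eq:close}
|z_\kappa(t)-\tilde z_\kappa(t)|\le e^{-\Gamma t}\min\big\{2,\;4\nb\kappa_*t\,(2eJt/\ell)^\ell\big\}.
\end{equation}

\emph{Testing.} The two probe states after one shot have trace distance $|z_\kappa-\tilde z_\kappa|/2$. Suppose that the right-hand side of Eq.~\eqref{eq:close} is at most $1/M$ for all allowed $t$. Coupling the two experiments shot by shot shows that their complete records differ by at most $1/2$ in total variation, also for adaptive strategies. Every test between the two systems then fails with probability at least $1/4$ on one of them. By Eq.~\eqref{eq:sep}, every estimator has error at least $\pi J/(16\ell)$ with that probability on one of them.

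For $t\le\tau$, the condition holds with $\ell=\lceil2\ln M/\ln\ln M\rceil$ and $M$ large. For arbitrary $t$, split at $t=\ell/(4eJ)$. Shorter times give at most $C\ell\,2^{-\ell}$ in Eq.~\eqref{eq:close}, and longer times at most $2e^{-\Gamma\ell/(4eJ)}$. The condition then holds with $\ell=\lceil C'(1+J/\Gamma)\ln M\rceil$, for a numerical constant $C'$ and $M$ large. These two choices give the two bounds of Result~\ref{res:lower}.

\end{document}
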